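\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Fb}{\bar F}
\newcommand{\Gb}{\bar G}
\newcommand{\Hb}{\bar H}
\newcommand{\KM}{\bar F^{KM}_n}
\newcommand{\OP}{O_{\bP}}
\newcommand{\oP}{o_{\bP}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\sc Kaplan--Meier integrals under arbitrary censoring:\\[2pt] necessary and sufficient conditions\\[2pt] for asymptotic normality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}{\bf Abstract}\end{center}
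We determine when Kaplan--Meier integrals and Kaplan--Meier means are asymptotically normal. No tail assumption is made on the lifetime or on the censoring variable, and the centring and norming constants are arbitrary. For the integral of a function which keeps one sign near the endpoint, the necessary and sufficient condition is a censored form of L\'evy's condition for sums of independent variables. For the mean it is a single explicit limit. It follows that a normal limit can occur only at the rate $\sqrt n$, up to a slowly varying factor, that it can always be centred at the true value, and that Greenwood's formula then studentizes it correctly. The criteria also hold uniformly over families of distributions. They therefore apply to Kaplan--Meier estimators of the extreme value index, without regular variation.

\medskip
\noindent{\it AMS Classification.} Primary 62N02, 60F05; Secondary 62G20, 62G32.\\
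{\it Keywords and phrases.} Kaplan--Meier integral. Random censoring. Domain of attraction of the normal law. Greenwood's formula. Tail inference.

\section{Introduction}

Let $X$ and $C$ be independent non-negative variables with continuous distribution functions $F$ and $G$. The case $C=\infty$ of no censoring is allowed. The data are $n$ independent copies of
\[
Z=\min(X,C)\qquad\mbox{and}\qquad \delta=\bI_{X\le C},
\]
with order statistics $Z_{1,n}<\dots<Z_{n,n}$ and concomitants $\delta_{i,n}$. We write $\Fb=1-F$, and similarly for $G$ and for the distribution function $H$ of $Z$, so that $\Hb=\Fb\Gb$. Let $\tau\le\infty$ be the right endpoint of $H$, and let
\[
\KM(t)=1-F_n^{KM}(t)=\prod_{Z_{i,n}\le t}\Big(1-\frac{\delta_{i,n}}{n-i+1}\Big).
\]
Two statistics play the role of the sample mean for such data. They are the Kaplan--Meier integral and the Kaplan--Meier mean,
\begin{equation}\label{estimators}
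\hat\theta_n=\int\varphi\,dF_n^{KM}\qquad\mbox{and}\qquad \hat\mu_n=\int_0^{Z_{n,n}}\KM\,d\chi ,
\end{equation}
where $\varphi$ is measurable and $\chi$ is continuous and non-decreasing. Their targets are $\theta=\int_0^\tau\varphi\,dF$ and $\mu=\int_0^\tau\Fb\,d\chi$. The choice $\chi(t)=t$ gives the usual estimator of mean lifetime.

For the sample mean of uncensored data, the distributions which give a normal limit have been known since the work of L\'evy, Feller and Khintchine. For (\ref{estimators}) we are aware of sufficient conditions only. \citet{Gill83} treated $\hat\mu_n$. \citet{Yang94}, \citet{Stute95} and \citet{Akritas00} proved asymptotic normality of $\hat\theta_n$ at the rate $\sqrt n$ under
\begin{equation}\label{stute}
\int_0^\tau \frac{\varphi^2}{\Gb}\,dF<\infty
\end{equation}
or stronger assumptions. The closest converse results seem to be those of \citet{ChenLo97}. They concern the rate of uniform convergence of $F_n^{KM}$ rather than limit laws of its integrals.

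The gap matters in the statistics of censored extremes. \citet{WW14} estimated the extreme value index $\gamma_1>0$ of $F$ by applying (\ref{estimators}), with $\varphi$ or $\chi$ the logarithm, to the $k$ largest observations. \citet{BWW19} replaced the logarithm by the Box--Cox transform $k_{-\beta}(x)=\int_1^x z^{-\beta-1}dz$. Let $\gamma$ be the index of $H$, and let $p=\gamma/\gamma_1$ be the limiting proportion of uncensored observations. They proved asymptotic normality when $p_\beta=p+\gamma\beta>1/2$, and conjectured in their Remark 3 that it persists below this level at a slower rate. \citet{BR23} treated general integrals under a strengthened form of (\ref{stute}). \citet{NGM26} reach $p\le1/2$ by changing the estimator.

Behind that conjecture is a general question. Under which censoring distributions, and at which rates, can the statistics (\ref{estimators}) have a normal limit? We answer it for $\hat\mu_n$, and for $\hat\theta_n$ whenever $\varphi$ keeps one sign near $\tau$.

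The difficulty lies in necessity. Under heavy censoring the few largest observations contribute a nonlinear term which is neither negligible nor a sum of independent variables, so the classical theory does not show that it is non-normal. We separate this term from the rest by Cram\'er's theorem, as L\'evy did for sums. We then show that its lower tail is lighter than that of any normal law. This step uses normality at many sample sizes at once.

Section \ref{Results} states the results and Section \ref{Proofs} derives them from two propositions. Section \ref{Examples} compares the criteria on examples. The propositions and the auxiliary results are proved in the Appendix.

\section{Results}\label{Results}

A statistic $T_n$ is called asymptotically normal if $(T_n-b_n)/a_n\tod N(0,1)$ for some constants $a_n>0$ and $b_n$. For $t<\tau$ and $y>0$, put
\[
\xi(t)=\frac{\varphi(t)}{\Gb(t)},\qquad A(t)=\frac1{\Hb(t)}\int_t^\tau\varphi\,dF,\qquad g=\xi-A,
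\]
\[
\pi(y)=\bP(\delta|\xi(Z)|>y),\qquad V(y)=\bE\big[\delta g^2(Z)\,\bI_{|g(Z)|\le y}\big].
\]
Under (\ref{stute}), $V(\infty)$ is the asymptotic variance of $\hat\theta_n$. Let $\sigma^2(y)$ be the value of $V(\infty)$ when $\varphi$ is replaced by $\max(-y\Gb,\min(\varphi,y\Gb))$. Greenwood's estimator of the variance of $\hat\theta_n$ is
\[
\hat v_n=\sum_{i=2}^n\frac{\delta_{n-i+1,n}}{i(i-1)}\Big(\varphi(Z_{n-i+1,n})\KM(Z_{n-i+1,n})-\int_{(Z_{n-i+1,n},\infty)}\varphi\,dF_n^{KM}\Big)^2 .
\]

\begin{theo}\label{th1}
Assume that $\varphi(X)\bI_{X\le\tau}$ is integrable and not almost surely constant, and that $\varphi$ does not change sign on $(t_0,\tau)$ for some $t_0<\tau$. The following are equivalent.
\begin{itemize}
\item[(i)] $\hat\theta_n$ is asymptotically normal.
\item[(ii)] $y^2\pi(y)/\sigma^2(y)\to0$ as $y\to\infty$.
\item[(iii)] $V$ is slowly varying at infinity and $y^2\,\bP(|A(Z)|>y)=o(V(y))$.
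\item[(iv)] For some constants $a_n>0$, $(\hat\theta_n-\theta)/a_n\tod N(0,1)$ and $\hat v_n/a_n^2\to1$ in probability.
\end{itemize}
In that case $\sigma^2(y)\sim V(y)$, and one may take $a_n=\sigma(c_n)/\sqrt n$, where $c_n$ is the largest solution of $c^2=n\sigma^2(c)$. The sequence $\sqrt n\,a_n$ is slowly varying. The sign condition is needed only for (i)$\Rightarrow$(ii).
\end{theo}

\begin{cor}\label{cor1}
Under the assumptions of Theorem \ref{th1}, $\sqrt n(\hat\theta_n-b_n)$ has a non-degenerate normal limit for some $b_n$ if and only if
\[
V(\infty)<\infty\qquad\mbox{and}\qquad \int_t^\tau\varphi\,dF=o\big(\Hb(t)^{1/2}\big)\quad\mbox{as }t\uparrow\tau .
\]
\end{cor}

\begin{rmk}
Without censoring, $\sigma^2(y)$ is the variance of $\varphi(X)$ clipped at $\pm y$, and (ii) is L\'evy's condition. With censoring, (iii) has two parts. The first puts $\delta g(Z)$ in the domain of attraction of the normal law. The second makes the part of $\theta$ beyond the largest observation negligible. Section \ref{Examples} shows that neither part implies the other. By (ii), asymptotic normality requires $\int_0^\tau|\varphi|^r\Gb^{1-r}dF<\infty$ for every $r\in[1,2)$.
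\end{rmk}

For the mean, put
\[
\mu(t)=\int_t^\tau\Fb\,d\chi,\qquad s^2(t)=\int_0^t\frac{\mu(z)^2}{\Fb(z)\Hb(z)}\,dF(z).
\]
Greenwood's estimator is now the sum $\hat v_n$ with $\int_{Z_{n-i+1,n}}^{Z_{n,n}}\KM d\chi$ inside the square. Let $H^-$ be the quantile function of $H$.

\begin{theo}\label{th2}
Assume that $\mu<\infty$ and that $s$ is not identically zero. Then $\hat\mu_n$ is asymptotically normal if and only if
\begin{equation}\label{critmean}
\frac{\mu(t)^2}{\Hb(t)\,s^2(t)}\longrightarrow0\qquad\mbox{as }t\uparrow\tau .
\end{equation}
In that case $(\hat\mu_n-\mu)/a_n\tod N(0,1)$ and $\hat v_n/a_n^2\to1$ in probability, where $a_n=s(H^-(1-1/n))/\sqrt n$. The sequence $\sqrt n\,a_n$ is slowly varying.
\end{theo}

In particular, neither statistic can have a normal limit at a rate $n^{r}$ with $r<1/2$, whatever the censoring.

The criteria have uniform versions. For either statistic $T_n$ in (\ref{estimators}), let
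\[
\Delta_n=\inf_{a>0,\,b}\ \sup_z\big|\bP(T_n\le b+az)-\Phi(z)\big| ,
\]
where $\Phi$ is the standard normal distribution function.

\begin{theo}\label{th3}
(a) Consider a family of triples $(F,G,\varphi)$ with $\varphi\ge0$, $\sup\theta<\infty$ and $\liminf_{y\to\infty}\inf\sigma(y)>0$. Then $\Delta_n\to0$ uniformly over the family if and only if (ii) of Theorem \ref{th1} holds uniformly.

(b) Consider a family of triples $(F,G,\chi)$ with $\sup\mu<\infty$. Assume that for some $u_1\in(0,1)$, with $t_1=H^-(1-u_1)$, the integrals $\int_0^{t_1}(\mu(z)-\mu(t_1))^2\,dF(z)/(\Fb(z)\Hb(z))$ are bounded away from zero. Then $\Delta_n\to0$ uniformly if and only if the ratio in (\ref{critmean}) tends to zero uniformly as $\Hb(t)\to0$.

In both cases, the studentized statistic then converges to $N(0,1)$ uniformly.
\end{theo}

Suppose that $\tau=\infty$. Given $Z_{n-k,n}=t$, the $k$ largest observations divided by $t$ form a censored sample from $F^t(x)=1-\Fb(tx)/\Fb(t)$ and $G^t(x)=1-\Gb(tx)/\Gb(t)$, $x\ge1$. Part (a) therefore gives a criterion for the extreme Kaplan--Meier integrals of \citet{BR23}. Part (b) applies to
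\[
\widetilde T_k(\beta)=\int_1^{Z_{n,n}/Z_{n-k,n}}\frac{\KM(xZ_{n-k,n})}{\KM(Z_{n-k,n})}\,x^{-\beta-1}dx ,
\]
which for $\beta=0$ is the estimator in equation (12) of \citet{WW14}. After cancelling the scale factors, it reads as follows.

\begin{cor}\label{cor2}
Let $\mu(z)=\int_z^\infty\Fb(x)x^{-\beta-1}dx$. Assume that the triples $(F^t,G^t,k_{-\beta})$, $t\ge t_0$, satisfy the assumptions of Theorem \ref{th3}(b). Given $Z_{n-k,n}=t$, the statistic $\widetilde T_k(\beta)$ is asymptotically normal as $k\to\infty$, uniformly in $t\ge t_0$, if and only if
\[
\lim_{u\to0}\ \sup\Big\{\frac{\mu(z)^2}{\Hb(z)\int_t^z\mu^2\,dF/(\Fb\Hb)}\ :\ t\ge t_0,\ \Hb(z)\le u\Hb(t)\Big\}=0 .
\]
In that case, centred at $t^\beta\mu(t)/\Fb(t)$ with $t=Z_{n-k,n}$ and studentized by Greenwood's formula, it converges to $N(0,1)$ whenever $k\to\infty$ and $k/n\to0$.
\end{cor}

\begin{rmk}
We do not know whether (i) implies (ii) when $\varphi$ changes sign in every neighbourhood of $\tau$. Nor do we know whether normality of the studentized statistic alone implies (ii), as it does for uncensored data \citep{GGM97}. The statistic of \citet{BWW19} differs slightly from $\widetilde T_k(\beta)$, since it evaluates $\KM$ at the right end of each spacing. We do not treat that variant separately.
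\end{rmk}

\section{Proof of the theorems}\label{Proofs}

The variable $U=\Hb(Z)$ is uniform on $(0,1)$ and determines $Z$ almost surely. We read functions of $t$ as functions of $u=\Hb(t)$, so that large observations correspond to small $u$. Put
\[
p(u)=\bP(\delta=1\,|\,U=u),\qquad \nu(du)=p(u)\,du,\qquad \|f\|^2=\int f^2d\nu .
\]
Then $\Fb$ becomes $S(u)=\exp(-\int_u^1p(v)\,dv/v)$ and $\Gb$ becomes $u/S(u)$. Let $U_{(1)}<\dots<U_{(n)}$ be the ordered sample, with concomitants $\delta_{(i)}$, and let $Y(u)=\#\{i:U_i\le u\}$. For $u\ge U_{(1)}$, define
\[
W(u)=\frac1{S(u)}\prod_{U_i>u}\Big(1-\frac{\delta_i}{Y(U_i)}\Big),\qquad Q(u)=\frac{nu\,W(u)}{Y(u)} .
\]
For $u<U_{(1)}$, set $Q(u)=0$ and $W(u)=W_0:=(1-\delta_{(1)})W(U_{(1)})$.

We treat both statistics together. A \emph{model} consists of $p$, a $\nu$-integrable function $\xi$, and a finite positive measure $h$ on $(0,1]$. For an interval $I$, put
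\[
T_n(I)=\frac1n\sum_{U_i\in I}\delta_i\,\xi(U_i)Q(U_i)+\int_{I\cap[U_{(1)},1]}W\,dh,\qquad T_n=T_n((0,1]),
\]
\[
R(u)=\int_0^u\xi\,d\nu+h((0,u]),\qquad \theta=R(1),\qquad g(u)=\xi(u)-\frac{R(u)}u .
\]
For $\xi=\varphi/\Gb$ and $h=0$, we have $T_n=\hat\theta_n$ and $R(u)/u=A$. For $\xi=0$, and $h$ the image under $\Hb$ of the measure $\Fb\,d\chi$ on $[0,\tau)$, we have $T_n=\hat\mu_n$ almost surely. In both cases
\[
\hat v_n=\sum_{i=2}^n\frac{\delta_{(i)}}{i(i-1)}\Big\{\Big(1-\frac1i\Big)W(U_{(i)})\,U_{(i)}\,\xi(U_{(i)})-T_n\big((0,U_{(i)})\big)\Big\}^2 .
\]
From now on the model may change along the sequence considered. In this way Theorem \ref{th3} is proved together with Theorems \ref{th1} and \ref{th2}.

\subsection{Additional notation and preliminary results}

Time runs from $u=1$ down to $u=0$, and $\mathcal F_u$ is generated by the observations with $U_i>u$. Let $M$ be the counting measure of the uncensored $U_i$ minus its compensator $Y(u)p(u)\,du/u$. Define the local martingale
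\[
D(u)=\frac1n\int_{(u,1]}Q\,g\,dM .
\]
Its predictable variation over an interval $I$ is $n^{-1}\int_I QWg^2d\nu$. The identities in (a) below are the martingale representations of \citet{Gill83} and \citet{Akritas00}.

\begin{lem}\label{lem1}
The following statements hold, and the bounds are uniform in $n$ and in the model.
\begin{itemize}
\item[(a)] For $x\ge U_{(1)}$, $T_n((x,1])+W(x)R(x)=\theta+D(x)$. Moreover $T_n-\theta=D(0)-W_0R(U_{(1)})$.
\item[(b)] The suprema over $u\ge U_{(1)}$ of $W$, $1/W$, $Q$, $1/Q$, $Y/(nu)$ and $nu/Y$ are $\OP(1)$.
\item[(c)] For $0<\eps\le1/2$ and $0<L\le n$,
\[
\bP\Big(\sup_{u\ge L/n}\max\big(|W(u)-1|,\,|Y(u)/(nu)-1|\big)>\eps\Big)\le4e^{-\eps^2L/12}.
\]
\item[(d)] The oscillation of $D$ on a fixed interval $I$ is $\OP\big(n^{-1/2}(\int_Ig^2d\nu)^{1/2}\big)$.
\item[(e)] If $h=0$ and $\xi$ is bounded, then $\|g\|\le\|\xi\|$.
\end{itemize}
\end{lem}

\subsection{Two propositions and conclusion of the proofs}

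The first proposition gives sufficiency after a truncation.

\begin{prop}\label{prop1}
If $\sup_u\big(|\xi(u)|+|R(u)|/u\big)=o(\sqrt n\,\|g\|)$, then $\sqrt n(T_n-\theta)/\|g\|\tod N(0,1)$ and $n\hat v_n/\|g\|^2\to1$ in probability.
\end{prop}

The second proposition is the main step. In it, a circle marks the quantities attached to a truncated model $(p,\xi^\circ,h^\circ)$.

\begin{prop}\label{prop2}
Consider a sequence of models, indexed by $j$, such that $\Delta_N\to0$ for every sequence of sample sizes $N=N_j\to\infty$. Suppose that there are truncated models, numbers $\rho=\rho_j>0$ and integers $n=n_j\to\infty$ such that, for fixed positive constants $C_0$ and $u_0$,
\begin{itemize}
\item[(H1)] $\|g^\circ\|\le C_0\rho$, and $|R^\circ(u)|\le C_0\rho\sqrt u$ for all $u$;
\item[(H2)] $\nu(\xi\ne\xi^\circ)\le1/n$, and $h=h^\circ$ on $(1/n,1]$;
\item[(H3)] $\xi\ge\xi^\circ\ge0$ on $(0,u_0)$, and $h\ge h^\circ\ge0$.
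\end{itemize}
Put $\alpha=\rho/\sqrt n$. Then the following hold along a subsequence.
\begin{itemize}
\item[(a)] For every $\eps>0$, $\ \lim_{L\to\infty}\limsup_j\,n\,\nu\{u>L/n:|\xi(u)|>\eps n\alpha\}=0$.
\item[(b)] Fix $L>0$ and let $x=L/n$. Let $(U,\delta)$ be one observation conditioned on $U\le x$, and put
\[
\Xi=\delta\,\xi(U)\,U\,\frac{S(x)}{S(U)}+\int_{[U,x]}\frac{S(x)}{S(v)}\,h(dv).
\]
If $\Xi'$ comes from an independent copy $(U',\delta')$, then $\Xi-\Xi'=\oP(\alpha)$.
\end{itemize}
\end{prop}

\paragraph{Theorem \ref{th1}: preliminaries.}
Here $h=0$. Let $\xi_y$ be $\xi$ clipped at $\pm y$, with associated $g_y$, $A_y$ and $\theta_y$. Then $\sigma(y)=\|g_y\|$ and $\pi(y)=\nu(|\xi|>y)$. By Lemma \ref{lem1}(e), $\sigma^2(y)\le y\int|\xi|\,d\nu$ and
\begin{equation}\label{lip}
|\sigma(y')-\sigma(y)|\le(y'-y)\sqrt{\pi(y)}\qquad(y<y').
\end{equation}
If $g=0$ $\nu$-a.e., then $(R/S)'=gp/S=0$. In that case $R=\theta S$ and $\varphi(X)\bI_{X\le\tau}$ is constant, which is excluded. Since $g_y\to g$ pointwise, Fatou's lemma gives $\liminf\sigma(y)>0$. Hence $c_n$ exists for large $n$ and tends to infinity.

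The implication (iv)$\Rightarrow$(i) is trivial. The equivalence of (ii) and (iii) is proved in Section \ref{explicit}.

\paragraph{Theorem \ref{th1}: (ii) implies (iv).}
Choose $\eps_n\to0$ such that $\eps_n\ge c_n^{-1/2}$ and $w\sqrt{\pi(w)}\le\eps_n\sigma(w)$ for $w\ge\sqrt{c_n}$. By (\ref{lip}), $|d\log\sigma/d\log w|\le\eps_n$ in that range. Thus $\sigma$ is slowly varying, and so is $n\mapsto\sigma(c_n)$. With $y=\sqrt{\eps_n}\,c_n$ we get $\sigma(y)\sim\sigma(c_n)$ and
\[
n\pi(y)=O(\eps_n),\qquad |\theta-\theta_y|\le\int_y^\infty\pi(w)\,dw\le\frac{\eps_n^2\sigma^2(y)}{(1-2\eps_n)y}=o(a_n).
\]
Replacing $\xi$ by $\xi_y$ therefore changes neither $T_n$ nor $\hat v_n$, with probability tending to one. Since $|\xi_y|+|A_y|\le2y=o(\sqrt n\,\sigma(y))$, Proposition \ref{prop1} applies.

\paragraph{Theorem \ref{th1}: (i) implies (ii).}
We may assume that $\xi\ge0$ on $(0,u_0)$. If (ii) fails, there are $y=y_j\to\infty$ and $c>0$ with $y\sqrt{\pi(y)}\ge c\,\sigma(y)$. Put $\rho=\sup_{w\le y}w\sqrt{\pi(w)}$.

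Along a subsequence we can find $y'\le y$ and a constant $c_1>0$ such that
\[
y'\to\infty,\qquad y'\sqrt{\pi(y')}\ge c_1\rho .
\]
Indeed, if $\rho$ is bounded we take $y'=y$. If $\rho\to\infty$ we take $y'$ with $y'\sqrt{\pi(y')}\ge\rho/2$.

Let $n=\lfloor1/\pi(y')\rfloor$, which tends to infinity by Markov's inequality, and let $\xi^\circ=\xi_y$. Then (H2) and (H3) hold. So does (H1), because $\sigma(y)\le\rho/c$ and
\[
|R^\circ(u)|\le\int_0^\infty\min(u,\rho^2/w^2)\,dw=2\rho\sqrt u .
\]
Moreover
\begin{equation}\label{scale}
y'\ge c_1n\alpha,\qquad n\pi(y')\to1,\qquad n\pi(y'/2)\le4/c_1^2 .
\end{equation}
By Proposition \ref{prop2}(a), we can fix $L>4/c_1^2$ such that $n\,\nu\{u\le L/n:\xi>y'\}\ge1/2$ for large $j$.

Now apply Proposition \ref{prop2}(b) with $x=L/n$. Here
\[
\Xi=x\,\delta\,\xi(U)\exp\Big(-\int_U^x(1-p(v))\,\frac{dv}v\Big)\ \ge\ \delta\,U\xi(U).
\]
The event $E=\{\delta=1,\ \xi(U)>y',\ nU>1/4\}$ has probability at least $1/(4L)$, and $\Xi\ge c_1\alpha/4$ on $E$. Since $\Xi'=0$ when $\delta'=0$, it follows that $\bP(\delta'=0)\to0$.

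The integral in the exponential is at most $(x/U)\,\bP(\delta'=0)$, so it tends to zero in probability. Hence $\Xi\ge3xy'/4$ on $E$, up to an event of vanishing probability. As $xy'\ge c_1L\alpha$ and $\Xi'$ is independent of $E$, we obtain $\bP(\Xi'>xy'/2)\to1$. But $\Xi'\le x\delta'\xi(U')$, so $\liminf n\pi(y'/2)\ge L$. This contradicts (\ref{scale}).

\paragraph{Theorem \ref{th2}: sufficiency.}
Here $\xi=0$ and $R(u)=\mu(H^-(1-u))$. As a function of $u$, $s^2(u)=\int_u^1R^2(v)v^{-2}\nu(dv)$, and (\ref{critmean}) means that $R(u)=o(\sqrt u\,s(u))$. Let $h_x$ be the restriction of $h$ to $(x,1]$. The corresponding value of $\|g\|^2$ is
\[
\varsigma^2(x)=\int_x^1(R(u)-R(x))^2u^{-2}\nu(du).
\]
It increases as $x\downarrow0$, and is eventually bounded away from zero. Also $\varsigma(x)\le s(x)\le\varsigma(x)+R(x)/\sqrt x$.

Choose positive $\eps_n\to0$ with $R(u)\le\eps_n\sqrt u\,s(u)$ for $u\le n^{-1/4}$. In that range $|d\log s^2/d\log u|\le\eps_n^2$, so $s$ is slowly varying. With $x=\eps_n/n$ we get $\varsigma(x)\sim s(x)\sim s(1/n)$, $R(x)=o(a_n)$ and
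\[
\sup_{u\ge x}R(u)/u\le\max\big(\sqrt{\eps_nn}\,s(x),\ \mu n^{1/4}\big)=o(\sqrt n\,\varsigma(x)).
\]
Replacing $h$ by $h_x$ changes $T_n$ and $\hat v_n$ only if $U_{(1)}\le x$. This has probability at most $\eps_n$, and Proposition \ref{prop1} applies.

\paragraph{Theorem \ref{th2}: necessity.}
Put $\varrho(x)=h((x/2,x])/\sqrt x$. We first show that $\varrho(x)=o(\varsigma(x))$. Otherwise there are $x_j\to0$ and $c>0$ with $\varrho(x_j)\ge c\,\varsigma(x_j)$. Let $\rho=\sup_{u\ge x_j}\varrho(u)$.

As before, along a subsequence there is $x'\ge x_j$ with $x'\to0$ and $\varrho(x')\ge c_1\rho$. If $\rho$ is bounded we take $x'=x_j$, and if $\rho\to\infty$ we use the bound $\varrho(u)\le\mu/\sqrt u$. Let $n=\lfloor1/x'\rfloor$ and $h^\circ=h_{x_j}$. Then $\|g^\circ\|\le\rho/c$, and summing over dyadic intervals gives $R^\circ(u)\le4\rho\sqrt u$. So (H1)--(H3) hold.

Apply Proposition \ref{prop2}(b) with $L=2$. The event $\{U<x'/2,\ U'>x'\}$ has probability tending to $1/8$. On it,
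\[
\Xi-\Xi'\ge h((x'/2,x'])\ge c_1\rho\sqrt{x'}\sim c_1\alpha ,
\]
which is a contradiction.

Next, Minkowski's inequality gives $\varsigma(x/2)\le\varsigma(x)+\sqrt2\,\varrho(x)$. Given $\eps\le1/10$, for small $x$ we therefore have $\varrho(2^{-i}x)\le\eps(1+2\eps)^i\varsigma(x)$ for all $i\ge0$. Hence
\[
R(x)=\sum_{i\ge0}\varrho(2^{-i}x)\sqrt{2^{-i}x}\le7\eps\sqrt x\,s(x),
\]
which proves (\ref{critmean}).

\paragraph{Theorem \ref{th3}.}
The arguments above use the model only through an upper bound on $\int|\xi|\,d\nu$ or $\mu$, a lower bound on $\sigma$ or $\varsigma$, and $u_0$. These are uniform over the family by assumption. The arguments thus apply to any sequence of models taken from the family. \qed

\section{Comparisons on examples}\label{Examples}

\paragraph{Pareto lifetimes with Pareto censoring.}
Let $\Fb(x)=x^{-1/\gamma_1}$ and $\Gb(x)=x^{-1/\gamma_2}$ for $x\ge1$, with $1/\gamma=1/\gamma_1+1/\gamma_2$. Then $p(u)\equiv p$, $F^t=F$ and $G^t=G$. For $\chi=k_{-\beta}$ with $p_\beta>0$,
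\[
R(u)=\frac{\gamma}{p_\beta}u^{p_\beta},\qquad s^2(u)=\frac{\gamma^2p}{p_\beta^2}\int_u^1v^{2p_\beta-2}dv .
\]
When $p_\beta>1/2$, $s^2(0)$ is the variance found by \citet{BWW19}. When $p_\beta=1/2$, (\ref{critmean}) still holds, and the rate is $\sqrt{k/\log k}$. When $p_\beta<1/2$, the ratio in (\ref{critmean}) tends to $(1-2p_\beta)/p$, so no norming makes $\widetilde T_k(\beta)$ asymptotically normal.

For the integral with $\varphi=\log$, we have $g=-\gamma_1u^{p-1}$ and $A=(\gamma_1-\gamma\log u)u^{p-1}$. At $p=1/2$, $V(y)$ is slowly varying and of order $\log y$, but $y^2\bP(|A(Z)|>y)$ is of order $\log^2y$. So this estimator is asymptotically normal if and only if $p>1/2$. At the boundary, normality depends on the treatment of the mass left beyond $Z_{n,n}$.

\paragraph{Bounded follow-up.}
Let $0<\tau<\infty$ and $F(\tau)<1$. Suppose that $F$ has a continuous positive density near $\tau$, and that $\Gb(t)\sim c(\tau-t)^a$ with $a,c>0$.

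For $\chi(t)=t$, $\mu(t)$ is of order $\tau-t$. The mean is then asymptotically normal if and only if $a<2$, although $s^2(\tau)$ is finite for all $a<3$.

For $\varphi(t)=t$, $g$ is of order $(\tau-t)^{-a}$ and $A$ is of order $(\tau-t)^{1-a}$. The integral is asymptotically normal if and only if $a\le1$. Uniform censoring has $a=1$. It violates (\ref{stute}) and gives the rate $\sqrt{n/\log n}$. For $1<a<2$, the second part of (iii) holds and the first fails.

\paragraph{The condition for the rate $\sqrt n$.}
Let $\varphi=\bI_{(t_0,\infty)}$ with $0<F(t_0)<1$, so that $g$ vanishes beyond $t_0$ in the two cases below. If $\Gb=\Fb\log(e/\Fb)$, then (\ref{stute}) fails, yet Corollary \ref{cor1} gives normality at the rate $\sqrt n$. If $\Gb=\Fb$, then $V(\infty)$ is finite and there is no normal limit.

\section{Appendix}

\subsection{Useful lemmas}

We use the following classical facts. Point masses count as normal laws.
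\begin{itemize}
\item[(C1)] If the sum of two independent variables is normal, then both are normal (Cram\'er; \citealp[XV.8]{Feller71}).
\item[(C2)] Let $\eta_{N,1},\dots,\eta_{N,N}$ be i.i.d.\ with $\eta_{N,1}\to0$ in probability. If their sum converges to a normal law, then $N\bP(|\eta_{N,1}|>\eps)\to0$ for every $\eps>0$ \citep[\S26]{GK54}.
\item[(C3)] If $y\mapsto\bE[\eta^2\bI_{|\eta|\le y}]$ is slowly varying, then $y^2\bP(|\eta|>y)=o(\bE[\eta^2\bI_{|\eta|\le y}])$ \citep[XVII.5]{Feller71}.
\item[(C4)] Let $\Psi$ be predictable, and let $\int\Psi\,dM$ have predictable variation $\langle\Psi\rangle=\int\Psi^2Yp\,du/u$. If $\langle\Psi\rangle=\OP(w_n^2)$, then $\sup_u|\int_{(u,1]}\Psi\,dM|=\OP(w_n)$ (Lenglart). If $\langle\Psi\rangle\to1$ and $\sup|\Psi|\to0$ in probability, then $\int\Psi\,dM\tod N(0,1)$ (Rebolledo). See \citet[II.5]{ABGK93}.
\end{itemize}
We also need a one-sided form of the inequality of \citet{Freedman75}.

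\begin{lem}\label{lem2}
If $\Psi$ is predictable, $\Psi\ge-b$ and $\langle\Psi\rangle\le w$, then for $z>0$
\[
\bP\Big(\inf_u\int_{(u,1]}\Psi\,dM\le-z\Big)\le\exp\Big(-\frac{z^2}{2w+2bz/3}\Big).
\]
\end{lem}

\begin{proof}
The process $\exp\{-\lambda\int\Psi\,dM-\int(e^{-\lambda\Psi}-1+\lambda\Psi)Yp\,du/u\}$ is a non-negative local martingale. For $r\le\lambda b<3$ we have $e^r-1-r\le r^2/(2-2\lambda b/3)$. Apply Doob's inequality with $\lambda=z/(w+bz/3)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
(a) As $u$ decreases towards $U_{(1)}$, we have $dW=-W\,dM/Y=-Q\,dM/(nu)$ and $dR=-\xi\,d\nu-dh$. The increment of $T_n((u,1])$ is $n^{-1}\xi Q\,dM+W\xi\,d\nu+W\,dh$. Almost surely no $U_i$ is an atom of $h$. The product rule then shows that $T_n((u,1])+W(u)R(u)$ has increment $n^{-1}Q(\xi-R/u)\,dM$. Including the jump at $U_{(1)}$ gives the second identity.

(b) The process $1/Q$ is the ratio of the Kaplan--Meier estimator of $\Gb$ to $\Gb$. So $W$, $1/Q$ and $Y/(nu)$ are left-continuous versions of non-negative local martingales which start at one, and Doob's inequality bounds them. The supremum of $nu/Y$ is $\max_i nU_{(i+1)}/i$, where $U_{(n+1)}=1$. It is tight by the representation of the $U_{(i)}$ through sums of exponential variables and the strong law. Finally, $Q=W\cdot nu/Y$ and $1/W=Q^{-1}\cdot nu/Y$.

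(c) Doob's and Chernoff's inequalities give the bound $2e^{-\eps^2L/3}$ for the deviation of $Y/(nu)$. Apply Lemma \ref{lem2} to $\Psi=\pm(W/Y)\bI\{u>L/n,\ W\le3/2,\ Y\ge nu/2\}$, with $b=3/L$ and $w=9/(2L)$. This integral stays below $\eps$ in absolute value except with probability $2e^{-\eps^2L/10}$. When both good events occur, the indicator equals one on $(L/n,1]$, and $|W-1|\le\eps$ there.

(d) This follows from (b) and (C4).

(e) Integrate the identity $g^2p=\xi^2p-(R^2/u)'-(1-p)R^2/u^2$ over $(0,1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

Let $y$ be the supremum in the statement, and put $a=\|g\|/\sqrt n$. Then $|g|\le y=o(na)$. For fixed $L$,
\begin{equation}\label{small}
\int_0^{L/n}g^2d\nu\le Ly^2/n=o(\|g\|^2).
\end{equation}
By Lemma \ref{lem1}(b) and (c), the predictable variation of $D(0)/a$ tends to one in probability. Its integrand is uniformly $\OP(y/(na))=\oP(1)$. So $D(0)/a\tod N(0,1)$ by (C4). Since $W_0R(U_{(1)})=\OP(y/n)=\oP(a)$, Lemma \ref{lem1}(a) gives the first claim.

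By Lemma \ref{lem1}(a) again, when $\delta_{(i)}=1$ the $i$th bracket in $\hat v_n$ equals
\[
\Big(1-\frac1i\Big)W(U_{(i)})U_{(i)}g(U_{(i)})-E_i,\qquad E_i=D(0)-\lim_{v\uparrow U_{(i)}}D(v)-W_0R(U_{(1)}).
\]
Lemma \ref{lem1}(d) gives $\max_i|E_i|=\OP(a)$. Together with (\ref{small}), it gives $E_i=\oP(a)$ for each fixed $i$. Hence $\sum_iE_i^2/(i(i-1))=\oP(a^2)$. By Minkowski's inequality it remains to study
\[
\frac1{n^2}\sum_{i\ge2}\Big(1-\frac1i\Big)\delta_{(i)}Q^2(U_{(i)})\,g^2(U_{(i)}).
\]
Any fixed number of these terms contributes $\oP(a^2)$. By Lemma \ref{lem1}(c), the factor $(1-1/i)Q^2(U_{(i)})$ is close to one uniformly over large $i$. Finally, $(n\|g\|^2)^{-1}\sum_i\delta_ig^2(U_i)$ has mean one and variance at most $y^2/(n\|g\|^2)\to0$. \qed

\subsection{Proof of Proposition \ref{prop2}}

Steps 1 and 2 concern an arbitrary sequence of sample sizes $N\to\infty$ with $N\le n$. We write $\alpha_N=\rho/\sqrt N$, and we pass to subsequences without changing notation.

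\paragraph{Step 1: tightness.}
By (H1) and Lemma \ref{lem1}(a), (b) and (d), $T_N^\circ-\theta^\circ=\OP(\alpha_N)$. By (H2), $\bP(T_N=T_N^\circ)\ge(1-2/n)^N\ge e^{-3}$ for large $j$. So, for some constant $C_1$, the probability that $|T_N-\theta^\circ|\le C_1\alpha_N$ is bounded away from zero.

Since $\Delta_N\to0$, we have $(T_N-b)/a\tod N(0,1)$ for some $a=a_j$ and $b=b_j$. The preceding bound forces $a=O(\alpha_N)$ and $b-\theta^\circ=O(\alpha_N)$. Thus $(T_N-\theta^\circ)/\alpha_N$ is tight, and all its limit laws are normal, possibly degenerate.

\paragraph{Step 2: separating the largest observations.}
Define measures on $[0,\infty)$ by
\[
e_j(I)=\rho^{-2}\int_{Nu\in I}(g^\circ)^2d\nu+N\nu\{u:Nu\in I,\ \xi\ne\xi^\circ\}.
\]
Their total masses are at most $C_0^2+1$, so we may assume that they converge vaguely to a finite measure $e$. Let $K=K_j\to\infty$ slowly enough that $K^3/N\to0$ and $e_j([0,K^3])\to e([0,\infty))$. Then
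\begin{equation}\label{energy}
\limsup_je_j([L,K^3])\le e([L,\infty))\quad\mbox{for each }L>0,\qquad e_j([K,K^3])\to0 .
\end{equation}
Put $x_1=K/N$ and $x_2=K^3/N$. By Lemma \ref{lem1}(c), $W$, $Q$ and $Y/(Nu)$ tend to one in probability, uniformly on $[x_1,1]$. Define
\[
J=\frac{T_N((0,x_1])}{W(x_1)}-R^\circ(x_1),\qquad
B=D^\circ(x_2)+\frac1N\sum_{U_i>x_2}\delta_i(\xi-\xi^\circ)(U_i)\,Q(U_i),
\]
with $J=0$ if $Y(x_1)=0$. The variable $J$ is a function of the observations in $(0,x_1]$ alone, and $B$ is $\mathcal F_{x_2}$-measurable.

By (\ref{energy}), $D^\circ(x_1)-D^\circ(x_2)=\oP(\alpha_N)$. Also, with probability tending to one, no uncensored observation in $(x_1,x_2]$ has $\xi\ne\xi^\circ$. Lemma \ref{lem1}(a) for the truncated model therefore gives
\begin{equation}\label{split}
T_N-\theta^\circ=B+W(x_1)J+\oP(\alpha_N).
\end{equation}

Given $\mathcal F_{x_2}$, the number of observations in $(0,x_1]$ is binomial with parameters $Y(x_2)$ and $K^{-2}$. Given this number, these observations are i.i.d.\ with a fixed law. The total variation distance from that binomial law to the Poisson law with mean $K$ is at most
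\[
Y(x_2)K^{-4}+|Y(x_2)K^{-2}-K|=\oP(1).
\]
So $J$ is asymptotically independent of $\mathcal F_{x_2}$, in total variation.

Let $E_0$ be the event that no uncensored observation in $(x_2,1]$ has $\xi\ne\xi^\circ$. It belongs to $\mathcal F_{x_2}$, and its probability is bounded away from zero. On $E_0$ we have $B=D^\circ(x_2)=\OP(\alpha_N)$, so $J=\OP(\alpha_N)$ on $E_0$ by (\ref{split}) and Step 1. By asymptotic independence, $J/\alpha_N$ is tight. Hence so is $B/\alpha_N$.

Along a subsequence, $(B,J)/\alpha_N$ now converges to a pair of independent variables whose sum is normal. By (C1), \emph{both limits are normal, possibly degenerate}. This holds for every sufficiently slow choice of $K$.

\paragraph{Step 3: proof of (a).}
Take $N=n$, and put $q(L)=n\nu\{u>x_2:|\xi-\xi^\circ|>Ln\alpha\}$. With probability at least $q(L)/e$, the sum in $B$ has exactly one non-zero term, and that term has $|\xi-\xi^\circ|>Ln\alpha$. Since $B-D^\circ(x_2)=\OP(\alpha)$, we get $\lim_{L\to\infty}\limsup_jq(L)=0$.

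The sum in $B$ thus has $\OP(1)$ non-zero terms, each of order $\OP(n\alpha)$. So $Q$ may be replaced by one in it, with an error $\oP(\alpha)$ in $B$. By (C4), the same is true in $D^\circ(x_2)$. Therefore $B=n^{-1}\sum_i\eta_i+\oP(\alpha)$, with the i.i.d.\ variables
\[
\eta_i=\delta_i\Big(\xi(U_i)-\frac{R^\circ(U_i)}{U_i}\Big)\bI_{U_i>x_2}-\int_{\max(U_i,x_2)}^1g^\circ(v)\,\frac{\nu(dv)}v .
\]
By (H1) and the Cauchy--Schwarz inequality,
\[
|\eta_i-\delta_i\xi(U_i)\bI_{U_i>x_2}|\le2C_0\rho/\sqrt{x_2}=o(n\alpha).
\]
Also $\eta_1/(n\alpha)\to0$ in probability, by (H1) and (H2). Hence (C2) gives $n\nu\{u>x_2:|\xi|>\eps n\alpha\}\to0$.

For $u\ge L/n$ with $L$ large, $|R^\circ(u)|/u\le\eps n\alpha/2$. Chebyshev's inequality for $g^\circ$ then gives
\[
n\nu\{L/n\le u\le x_2:|\xi|>\eps n\alpha\}\le(1+4\eps^{-2})\,e_j([L,K^3]).
\]
With (\ref{energy}), this proves (a).

\paragraph{Step 4: a bound on $R^\circ$ from smaller sample sizes.}
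Let $e_j$ and $e$ refer to $N=n$. By (H3), $R^\circ$ is non-negative and non-decreasing on $(0,u_0)$. By Helly's theorem we may assume that $R^\circ(v/n)/\alpha\to r(v)$ at the continuity points of a non-decreasing function $r$. We claim that
\begin{equation}\label{gap}
r(v)=o(\sqrt v)\qquad\mbox{as }v\to\infty .
\end{equation}

Suppose not. Then there are continuity points $v_l\to\infty$ and $c>0$ with $r(v_l)\ge3c\sqrt{v_l}$. For each $l$, choose $j=j_l$ so large that
\[
n\ge v_l^2,\qquad R^\circ(v_l/n)\ge2c\alpha\sqrt{v_l},\qquad e_j([\sqrt{v_l},v_l^2])\le e([\sqrt{v_l},\infty))+1/l .
\]
Put $N=\lfloor n/v_l\rfloor$. Along this sequence $N\to\infty$, $N/n\to0$, and
\begin{equation}\label{quiet}
R^\circ(1/N)\ge c\alpha_N,\qquad \int_{1/(LN)}^{L/N}(g^\circ)^2d\nu=o(\rho^2)\quad\mbox{for every }L>1 .
\end{equation}
Apply Step 2 at the sample size $N$. The limit measure for this $N$ is carried by $\{0\}$. As $N/n\to0$, the truncation affects no observation, with probability tending to one. Lemma \ref{lem1}(a) then gives
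\[
W(x_1)J=D^\circ(0)-D^\circ(x_1)-W_0R^\circ(U_{(1)}).
\]
By (\ref{energy}), Lemma \ref{lem1}(d) and the bound $\bP(U_{(1)}<1/(LN))\le1/L$, we have $D^\circ(0)-D^\circ(x_1)=\oP(\alpha_N)$. So $W_0R^\circ(U_{(1)})/\alpha_N$ has a normal limit. It is non-negative with probability tending to one, so it converges in probability to a constant $m\ge0$.

\emph{Case $m>0$.} Since $W_0=0$ when $\delta_{(1)}=1$, we have $\bP(\delta_{(1)}=1)=\int N(1-u)^{N-1}\nu(du)\to0$. Hence $N\nu((0,L/N])\to0$ for each $L$. With probability tending to one, no observation in $(0,L/N]$ is uncensored, and $S(L/N)/S(U_{(1)})$ is close to one on $\{U_{(1)}\le L/N\}$. Letting $L\to\infty$ in Lemma \ref{lem1}(c), we get $W_0\to1$ in probability. So $R^\circ(U_{(1)})/\alpha_N\to m$ in probability. But this ratio is at most $C_0\sqrt{NU_{(1)}}$, which is less than $m/2$ with probability bounded away from zero.

\emph{Case $m=0$.} On the event $\{\delta_{(1)}=0,\ 1/N\le U_{(1)}\le L/N\}$, (\ref{quiet}) gives $W_0R^\circ(U_{(1)})\ge c\alpha_NW(U_{(1)})$. By Lemma \ref{lem1}(b), this event has vanishing probability. Hence $N\int_{1/N}^{L/N}(1-p)\,du\to0$. Put $A^\circ(u)=R^\circ(u)/u$. Since $dR^\circ\ge(g^\circ+A^\circ)p\,du$ for increasing $u$,
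\[
A^\circ(L/N)\ge A^\circ(1/N)-N\int_{1/N}^{L/N}\big(|g^\circ|p+(1-p)A^\circ\big)\,du\ge(c-o(1))N\alpha_N ,
\]
where we used (\ref{quiet}), the Cauchy--Schwarz inequality and (H1). But (H1) also gives $A^\circ(L/N)\le C_0N\alpha_N/\sqrt L$. This is a contradiction for large $L$.

Both cases are impossible, and (\ref{gap}) is proved.

\paragraph{Step 5: the limit of $J$ is degenerate.}
Return to $N=n$. Take $K$ so slow that, in addition, $R^\circ(2^i/n)/\alpha\le r(2^{i+1})+1$ whenever $1\le2^i\le2K$. Fix $\eps>0$. By (\ref{gap}), the monotonicity of $R^\circ$ and (\ref{energy}), for every large $L$ and then for all large $j$,
\begin{equation}\label{two}
R^\circ(u)\le\eps\rho\sqrt u\quad\mbox{on }[x,x_1],\qquad \int_x^{x_1}(g^\circ)^2d\nu\le\eps^2\rho^2,\qquad\mbox{where }x=L/n .
\end{equation}
Let $\Omega$ be the event that $W\le3/2$ and $Y\ge nu/2$ on $[x,1]$. On $\Omega$ we have $Q\le3$, and Lemma \ref{lem1}(c) gives $\bP(\Omega^c)\le4e^{-L/48}$.

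By (H3), $T_n((0,x_1])\ge T_n^\circ((x,x_1])$. Applying Lemma \ref{lem1}(a) at $x$ and at $x_1$, we obtain on $\Omega$
\[
W(x_1)J\ \ge\ D^\circ(x)-D^\circ(x_1)-W(x)R^\circ(x)\ \ge\ D^\circ(x)-D^\circ(x_1)-\tfrac32\,\eps\alpha\sqrt L .
\]
On $\Omega$, the difference $D^\circ(x)-D^\circ(x_1)$ equals $\int\Psi\,dM$, where
\[
\Psi=n^{-1}Q\,g^\circ\,\bI\{x<u\le x_1,\ Q\le3,\ W\le3/2\}.
\]
Since $g^\circ\ge-R^\circ/u$ on this range, (\ref{two}) gives $\Psi\ge-3\eps\alpha/\sqrt L$ and $\langle\Psi\rangle\le\frac92\eps^2\alpha^2$. By Lemma \ref{lem2}, $\bP(\int\Psi\,dM\le-\eps\alpha\sqrt L)\le e^{-L/11}$. Therefore
\[
\limsup_j\bP\Big(W(x_1)J<-\tfrac52\,\eps\alpha\sqrt L\Big)\le5e^{-L/48}\qquad\mbox{for all large }L .
\]
If the normal limit of $J/\alpha$ has variance $\kappa>0$, then letting $L\to\infty$ gives $25\eps^2/(8\kappa)\ge1/48$. This is false for small $\eps$. So $J/\alpha$ converges in probability to a constant.

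\paragraph{Step 6: proof of (b).}
Fix $L$, let $x=L/n$, and condition on the event $\{Y(x)=1\}$, whose probability tends to $Le^{-L}>0$. The single observation $(U,\delta)$ in $(0,x]$ then has the law described in (b), and it is independent of the other observations. For $U\le u\le x$ we have $W(u)=W(x)S(x)/S(u)$. Hence $T_n((0,x])=W(x)\,\Xi$, and
\[
J=J'+\frac{W(x)}{W(x_1)}\,\Xi ,
\]
where neither $J'$ nor the ratio depends on $(U,\delta)$.

Replacing $(U,\delta)$ by an independent copy gives a second variable with the same conditional law as $J$. By Step 5, the two differ by $\oP(\alpha)$. Since $W(x_1)/W(x)=\OP(1)$ by Lemma \ref{lem1}(b), we conclude that $\Xi-\Xi'=\oP(\alpha)$. \qed

\subsection{Equivalence of (ii) and (iii), and proof of Corollary \ref{cor1}}\label{explicit}

Suppose that $y^2\pi(y)=o(\ell(y))$ for a slowly varying function $\ell$. We show that
\begin{equation}\label{compare}
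y^2\bP(|A(Z)|>y)=o(\ell(y))\qquad\mbox{and}\qquad |\sigma(y)-V(y)^{1/2}|=o(\ell(y)^{1/2}).
\end{equation}
By Karamata's theorem, $\int_y^\infty\pi(w)\,dw=o(\ell(y)/y)$, and so
\[
x(y):=\frac4y\int|\xi|\,\bI_{|\xi|>y/4}\,d\nu=o(\ell(y)/y^2).
\]
For $u\ge x(y)$, both $|A(u)|$ and $|A_y(u)|$ are at most $y/2$. This gives the first claim.

The set $\{u<x(y)\}\cup\{|\xi|>y/2\}$ has $\nu$-measure $o(\ell(y)/y^2)$. On it, $|g\,\bI_{|g|\le y}-g_y|\le3y$. Off it, this difference equals $|A-A_y|\le\min(y,u^{-1}\int_y^\infty\pi)$. The square of this minimum has integral at most $2y\int_y^\infty\pi=o(\ell(y))$. This gives the second claim.

If (ii) holds, then $\sigma$ is slowly varying by (\ref{lip}). Applying (\ref{compare}) with $\ell=\sigma^2$ gives $V\sim\sigma^2$ and (iii). If (iii) holds, then by (C3)
\[
\pi(2y)\le\bP(\delta|g(Z)|>y)+\bP(|A(Z)|>y)=o(V(y)/y^2).
\]
Applying (\ref{compare}) with $\ell=V$ gives (ii).

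We turn to Corollary \ref{cor1}. By Theorem \ref{th1} and the convergence of types, a normal limit at the rate $\sqrt n$ exists if and only if (iii) holds and $V(\infty)<\infty$. Assume that $V(\infty)<\infty$. If $R(u)=o(\sqrt u)$, then $\bP(|A(Z)|>y)=o(y^{-2})$, which gives (iii). Conversely, (iii) gives $\pi(y)=o(y^{-2})$, and hence
\[
|R(u)|\le\int_0^\infty\min(u,\pi(w))\,dw=o(\sqrt u). \qquad\qed
\]

\begin{thebibliography}{99}

\bibitem[Akritas(2000)]{Akritas00}
Akritas, M.G. (2000). The central limit theorem under censoring. \emph{Bernoulli} 6, 1109--1120.

\bibitem[Andersen et al.(1993)]{ABGK93}
Andersen, P.K., Borgan, \O., Gill, R.D. and Keiding, N. (1993). \emph{Statistical Models Based on Counting Processes}. Springer.

\bibitem[Beirlant et al.(2019)]{BWW19}
Beirlant, J., Worms, J. and Worms, R. (2019). Estimation of the extreme value index in a censorship framework: asymptotic and finite sample behaviour. \emph{J. Statist. Plann. Inference} 202, 31--56. arXiv:1804.06583.

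\bibitem[Bladt and Rodionov(2023)]{BR23}
Bladt, M. and Rodionov, I. (2023). Censored extreme value estimation. arXiv:2312.10499.

\bibitem[Chen and Lo(1997)]{ChenLo97}
Chen, K. and Lo, S.-H. (1997). On the rate of uniform convergence of the product-limit estimator: strong and weak laws. \emph{Ann. Statist.} 25, 1050--1087.

\bibitem[Feller(1971)]{Feller71}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.

\bibitem[Freedman(1975)]{Freedman75}
Freedman, D.A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.

\bibitem[Gill(1983)]{Gill83}
Gill, R.D. (1983). Large sample behaviour of the product-limit estimator on the whole line. \emph{Ann. Statist.} 11, 49--58.

\bibitem[Gin\'e et al.(1997)]{GGM97}
Gin\'e, E., G\"otze, F. and Mason, D.M. (1997). When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25, 1514--1531.

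\bibitem[Gnedenko and Kolmogorov(1954)]{GK54}
Gnedenko, B.V. and Kolmogorov, A.N. (1954). \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley.

\bibitem[Necir et al.(2026)]{NGM26}
Necir, A., Guesmia, N.E. and Meraghni, D. (2026). Weighted and truncated tail index estimation under random censoring: a unified full-range framework. arXiv:2605.13650.

\bibitem[Stute(1995)]{Stute95}
Stute, W. (1995). The central limit theorem under random censorship. \emph{Ann. Statist.} 23, 422--439.

\bibitem[Worms and Worms(2014)]{WW14}
Worms, J. and Worms, R. (2014). New estimators of the extreme value index under random right censoring, for heavy-tailed distributions. \emph{Extremes} 17, 337--358.

\bibitem[Yang(1994)]{Yang94}
Yang, S. (1994). A central limit theorem for functionals of the Kaplan--Meier estimator. \emph{Statist. Probab. Lett.} 21, 337--345.

\end{thebibliography}

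\end{document}
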